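\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\COne}{\ensuremath{\mathcal{C}_1}}
\newcommand{\Ex}[1]{\mathbf{E}\left[\,#1\,\right]}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[\,#1\,\right]}
\renewcommand{\refname}{Bibliography}

\title{A Short Proof of the Drift Theorem for Balanced Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A balanced allocation process distributes balls among $n$ bins and tries to keep
every load close to the average.

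Los and Sauerwald (2023), strengthening a result of Peres, Talwar and Wieder
(RSA 2015), proved a \emph{drift theorem} for such processes: a bias against the
heavy bins keeps the expected hyperbolic cosine potential at $\Oh(n)$. Their proof
divides the bins into four classes and the load vectors into six cases.

We give a short, self-contained proof of the full theorem. It replaces the case
analysis by $(i)$ one summation by parts and $(ii)$ one comparison of the hyperbolic
sine with a line through the origin. It also yields better constants: the expected
potential is at most $4n$, for every admissible choice of the parameters.
\end{abstract}

\section{Introduction}

Suppose that balls arrive one after another and each must be placed in one of $n$
bins. The quality of a placement rule is measured by its \emph{gap}, the amount by
which the largest load exceeds the average. If each ball goes to a uniformly random
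bin, the gap grows with the number of balls. If it goes to the lighter of two random
bins, the gap is $\log_2\log n+\Oh(1)$ with high probability. This was shown by Azar,
Broder, Karlin and Upfal~\cite{ABKU99} for $n$ balls, and by Berenbrink, Czumaj,
Steger and V\"ocking~\cite{BCSV06} for any number of balls.

Peres, Talwar and Wieder~\cite{PTW15} found that a much weaker preference for light
bins already makes the gap independent of the number of balls. They proved a drift
inequality for the \emph{hyperbolic cosine potential} $\Gamma$: once $\Gamma$ is
large, it decreases in expectation. Talwar and Wieder~\cite{TW14} later used this
inequality to simplify the analysis of the two-choice rule.

Los and Sauerwald~\cite{LS23}, following their earlier paper~\cite{LS22}, turned the
inequality into a general drift theorem. It needs a bias only in the prefix and
suffix sums of a probability vector, it permits rounds in which many balls are
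placed, and it bounds the expectation of $\Gamma$ by $\Oh(n)$. They applied it to the
$(1+\beta)$-process, to weighted graphical allocation, to batched allocation, and to
several processes based on quantiles or memory.

The difficulty in these drift inequalities is that the bias depends on the
\emph{rank} of a bin, whereas the useful direction of movement depends on the
\emph{sign} of its normalized load. A bin may be above the average and still be
favored. Both~\cite{PTW15} and~\cite{LS23} deal with this by distinguishing cases
according to the loads at certain quantiles. The proof in~\cite[Section~4]{LS23}
passes to a worst-case probability vector, classifies the bins as good or bad and as
overloaded or underloaded, and subdivides the bad bins. It then offsets their
contributions in three cases and their three mirror images.

\subsection{Our Results}

We prove the main theorem of~\cite{LS23} (Theorem~\ref{thm:main} below) without
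classifying the bins or the load vectors. The complete proof is
Section~\ref{sec:proof}, and it relies on no earlier result about allocation
processes.
\begin{itemize}\itemsep0pt
  \item The core is a new proof of the deterministic key lemma
  (Lemma~\ref{lem:key}). We measure all bins against a single reference bin. With
  this choice, every bin contributes to the drift with the desired sign
  (Claim~\ref{clm:parts}). Returning from the reference bin to the average costs only
  a factor of $2$ (Claim~\ref{clm:chord}).
  \item The proof gives $\Ex{\Gamma^t}\le 4n$ for any quantile $\delta\in(0,1)$ in the
  bias condition. The constant obtained in~\cite{LS23} grows exponentially in
  $1/\delta$ and in $1/(1-\delta)$, and $\delta$ is assumed there to be constant.
\end{itemize}

\paragraph{Related techniques.}
The statement of the theorem and its reduction to a deterministic inequality are due
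to Los and Sauerwald~\cite{LS22,LS23}. Writing the linear part of the drift in terms
of $\sinh$, and using $|\sinh|\ge\cosh-1$, is a familiar device. It appears, for
example, in the work of Gupta, Krishnaswamy, Kumar and Singla on online
carpooling~\cite{GKKS20} and of Okechukwu on graphical allocation~\cite{O26}. Our
summation by parts is the standard argument behind majorization inequalities and the
$\ell_1$ form of Cheeger's inequality (see~\cite[Chapter~2]{C97}).
Claim~\ref{clm:chord} is akin to the known comparison between centering at the mean
and at the median in an Orlicz norm~\cite[Lemma~2.1]{M09}. That comparison loses a
constant inside the convex function, which here would change the smoothing parameter;
we need the loss to stay outside. Our contribution is Claim~\ref{clm:chord} and the
observation that it combines with these standard steps to give the whole theorem.

\paragraph{Organization.}
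Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:theorem} states the
theorem and the key lemma, and Section~\ref{sec:proof} proves them.
Section~\ref{sec:applications} records the resulting gap bound and an example with
non-constant $\delta$. Section~\ref{sec:conclusions} concludes.

\section{Notation and Conditions}\label{sec:notation}

\paragraph{Processes.}
Write $[n]:=\{1,\dots,n\}$. An \emph{allocation process} is a sequence of random load
vectors $x^0,x^1,\ldots\in\R^n$ with $x^0=0$, adapted to a filtration
$(\F^t)_{t\ge0}$. The transition from $x^t$ to $x^{t+1}$ is a \emph{round}; it may
place any number of balls, of any weights. The \emph{normalized load vector} $y^t$ is
obtained from $x^t$ by subtracting the average load and sorting, so that
\[
  y_1^t\ge\dots\ge y_n^t \qquad\text{and}\qquad \sum_{i=1}^n y_i^t=0 .
\]

\paragraph{Potentials.}
Given a smoothing parameter $\gamma>0$ and a vector $y\in\R^n$, let
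\[
  \Phi_i:=e^{\gamma y_i},\qquad \Psi_i:=e^{-\gamma y_i},\qquad
  \Phi:=\sum_{i=1}^n\Phi_i,\qquad \Psi:=\sum_{i=1}^n\Psi_i,\qquad
  \Gamma:=\Phi+\Psi .
\]
A superscript $t$ means that $y=y^t$. We put $\Delta\Phi^{t+1}:=\Phi^{t+1}-\Phi^t$,
and likewise for $\Psi$ and $\Gamma$. Note that $\Gamma\ge 2n$ always, and that
$\Gamma^0=2n$.

\paragraph{The bias condition.}
Following~\cite{LS23}, a probability vector $p\in\R^n$ satisfies \emph{condition
\COne} with parameters $\delta,\eps\in(0,1)$ if
\begin{align}
  \sum_{i=1}^k p_i &\le (1-\eps)\cdot\frac kn
    &&\text{for } 1\le k\le\delta n, \label{eq:prefix}\\
  \sum_{i=k}^n p_i &\ge \Big(1+\frac{\eps\delta}{1-\delta}\Big)\cdot\frac{n-k+1}{n}
    &&\text{for } \delta n+1\le k\le n. \label{eq:suffix}
\end{align}
We do not assume that $p$ is monotone or that $\delta n$ is an integer.

\section{The Drift Theorem (Theorem~\ref{thm:main})}\label{sec:theorem}

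In the following theorem, $p^t$ may depend on $\F^t$. It enters only through the two
displayed preconditions, so it need not describe where the balls actually go.

\begin{thm}[cf.~{\cite[Section~3]{LS23}}]\label{thm:main}
Let $\delta,\eps\in(0,1)$, $K,R>0$ and $0<\gamma\le\frac{\eps\delta}{8K}$. Suppose that
for every round $t\ge0$ of an allocation process there is a probability vector $p^t$
satisfying condition \COne\ with parameters $\delta,\eps$, such that
\begin{align}
  \Ex{\Delta\Phi^{t+1}\mid\F^t}
  &\le\sum_{i=1}^n\Phi_i^t\cdot\left(\Big(p_i^t-\frac1n\Big)\cdot R\gamma
      +KR\cdot\frac{\gamma^2}{n}\right), \label{eq:phi}\\
  \Ex{\Delta\Psi^{t+1}\mid\F^t}
  &\le\sum_{i=1}^n\Psi_i^t\cdot\left(\Big(\frac1n-p_i^t\Big)\cdot R\gamma
      +KR\cdot\frac{\gamma^2}{n}\right). \label{eq:psi}
\end{align}
Then, with $c:=\delta/2$, every round $t\ge0$ satisfies
\[
  \Ex{\Delta\Gamma^{t+1}\mid\F^t}
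    \le-\Gamma^t\cdot R\cdot\frac{\gamma\eps\delta}{8n}+R\cdot c\gamma\eps
  \qquad\text{and}\qquad
  \Ex{\Gamma^t}\le\frac{8c}{\delta}\cdot n=4n .
\]
\end{thm}

\noindent This contains the main theorem of~\cite{LS23}:
\begin{itemize}\itemsep0pt
  \item The preconditions are the same. In~\cite{LS23} their left-hand sides are
  written as sums of the changes of the individual bins, and these sums equal
  $\Ex{\Delta\Phi^{t+1}\mid\F^t}$ and $\Ex{\Delta\Psi^{t+1}\mid\F^t}$.
  \item The conclusions are the same, with the explicit value $\delta/2$ in place of
  ``some constant $c(\delta)$''.
  \item We do not need the assumptions that $\gamma\le1$ and that $\delta$ is constant.
\end{itemize}

As in~\cite{LS23}, the theorem follows from an inequality about a single load vector.
The version below has twice the rate of decrease of the one given there.

\begin{lem}[Key Lemma]\label{lem:key}
Let $p$ be a probability vector satisfying condition \COne\ with parameters
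$\delta,\eps$, and let $y_1\ge\dots\ge y_n$ be real numbers with sum zero. Then, for
any $\gamma>0$,
\[
  \sum_{i=1}^n\Big(\frac1n-p_i\Big)\cdot(\Phi_i-\Psi_i)
  \ge\frac{\eps\delta}{2n}\cdot(\Gamma-2n).
\]
\end{lem}

\section{Proof of the Drift Theorem (Theorem~\ref{thm:main})}\label{sec:proof}

We never separate $\Phi$ from $\Psi$, and work instead with
$s_i:=\Phi_i-\Psi_i=2\sinh(\gamma y_i)$. The bin of rank $\ell:=\lceil\delta n\rceil$
serves as the reference bin. The key lemma has three steps:
\begin{enumerate}\itemsep0pt
  \item By condition \COne, its left-hand side is at least
  $\frac{\eps\delta}{n}\sum_i|s_i-s_\ell|$ (Claim~\ref{clm:parts}).
  \item Since the normalized loads sum to zero,
  $\sum_i|s_i-s_\ell|\ge\frac12\sum_i|s_i|$ (Claim~\ref{clm:chord}).
  \item Directly from the definitions, $\sum_i|s_i|\ge\Gamma-2n$.
\end{enumerate}

\begin{clm}\label{clm:parts}
Let $p$ be a probability vector satisfying condition \COne\ with parameters
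$\delta,\eps$, and let $\ell:=\lceil\delta n\rceil$. Then, for any real numbers
$s_1\ge\dots\ge s_n$,
\[
  \sum_{i=1}^n\Big(\frac1n-p_i\Big)\cdot s_i
  \ge\frac{\eps\delta}{n}\cdot\sum_{i=1}^n|s_i-s_\ell| .
\]
\end{clm}

\begin{proof}
Let $D_k:=\sum_{i\le k}(\frac1n-p_i)=\sum_{i>k}(p_i-\frac1n)$, so $D_n=0$. For
$k<\ell$, \eqref{eq:prefix} gives $D_k\ge\frac{\eps\delta}{n}\cdot k$. For
$\ell\le k<n$, \eqref{eq:suffix} at index $k+1$ gives
$D_k\ge\frac{\eps\delta}{n}\cdot(n-k)$. Summing by parts and using $s_k\ge s_{k+1}$,
\begin{align*}
  \sum_{i=1}^n\Big(\frac1n-p_i\Big)\cdot s_i
  &=\sum_{k=1}^{n-1}D_k\cdot(s_k-s_{k+1})\\
  &\ge\frac{\eps\delta}{n}\cdot\left(\sum_{k=1}^{\ell-1}k\cdot(s_k-s_{k+1})
      +\sum_{k=\ell}^{n-1}(n-k)\cdot(s_k-s_{k+1})\right).
\end{align*}
The last two sums telescope to $\sum_{i<\ell}(s_i-s_\ell)$ and
$\sum_{i>\ell}(s_\ell-s_i)$, respectively.
\end{proof}

For the second step, observe that subtracting any fixed multiple of $y_i$ from the
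$i$-th term of a sum leaves the sum unchanged. We choose the multiple that cancels
the term of the reference bin.

\begin{clm}\label{clm:chord}
Let $f:\R\to\R$ be an odd function that is non-negative and convex on $[0,\infty)$,
and let $y_1,\dots,y_n$ be real numbers with sum zero. Then, for any $a\in\R$,
\[
  \sum_{i=1}^n|f(y_i)|\le2\cdot\sum_{i=1}^n|f(y_i)-f(a)| .
\]
\end{clm}

\begin{proof}
This is trivial for $a=0$, and unchanged if $y$ and $a$ are both negated, so let
$a>0$. Put $\lambda:=f(a)/a$. By convexity and $f(0)=0$, the ratio $f(v)/v$ is
non-decreasing for $v>0$. Hence $f(v)\le\lambda v\le f(a)$ for $0\le v\le a$, and
$f(a)\le\lambda v\le f(v)$ for $v\ge a$ (see Figure~\ref{fig:chord}). That is,
\begin{equation}\label{eq:between}
  \lambda v\ \text{ lies between }\ f(v)\ \text{ and }\ f(a)
  \qquad\text{for every } v\ge0 .
\end{equation}
It follows that for every $u\in\R$,
\begin{equation}\label{eq:pointwise}
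  |f(u)|-\lambda u\le2\cdot|f(u)-f(a)| .
\end{equation}
Indeed, for $u\ge0$ the left-hand side is $f(u)-\lambda u$, which is at most
$|f(u)-f(a)|$ by~\eqref{eq:between}. For $u=-v<0$ it is $f(v)+\lambda v$, and
by~\eqref{eq:between} both summands are at most $f(v)+f(a)=|f(u)-f(a)|$. Now
sum~\eqref{eq:pointwise} over $u=y_1,\dots,y_n$; the linear terms add up to zero.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.6cm,y=0.36cm]
  \draw[->] (0,0)--(2.55,0) node[right]{$v$};
  \draw[->] (0,0)--(0,10.3);
  \draw[very thick,domain=0:2.3,samples=60,smooth]
    plot (\x,{exp(\x)-exp(-\x)});
  \draw[thick,blue] (0,0)--(2.3,6.83);
  \draw[dashed] (0,4.751)--(2.3,4.751);
  \draw[dotted] (1.6,0)--(1.6,4.751);
  \fill (1.6,4.751) circle (2pt);
  \node[below] at (1.6,0) {$a$};
  \node[below] at (0,0) {$0$};
  \node[right] at (2.3,9.87) {$f(v)$};
  \node[right,blue] at (2.3,6.83) {$\lambda v$};
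  \node[right] at (2.3,4.751) {$f(a)$};
\end{tikzpicture}
\caption{On both sides of $a$, the line $\lambda v$ runs between the graph of $f$ and
the level $f(a)$.}
\label{fig:chord}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The function $f(u):=2\sinh(\gamma u)$ is odd and increasing, and it is convex on
$[0,\infty)$. In particular, $s_i:=f(y_i)=\Phi_i-\Psi_i$ is non-increasing in $i$.
Therefore,
\[
  \sum_{i=1}^n\Big(\frac1n-p_i\Big)\cdot s_i
  \stackrel{(a)}{\ge}\frac{\eps\delta}{n}\cdot\sum_{i=1}^n|s_i-s_\ell|
  \stackrel{(b)}{\ge}\frac{\eps\delta}{2n}\cdot\sum_{i=1}^n|s_i|
  \stackrel{(c)}{\ge}\frac{\eps\delta}{2n}\cdot(\Gamma-2n),
\]
where $(a)$ is Claim~\ref{clm:parts}, $(b)$ is Claim~\ref{clm:chord} with $a:=y_\ell$,
and $(c)$ holds because
$|s_i|=\Phi_i+\Psi_i-2\min\{\Phi_i,\Psi_i\}\ge\Phi_i+\Psi_i-2$.
\end{proof}

It remains to absorb the second-order terms and to iterate.

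\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho:=R\cdot\frac{\gamma\eps\delta}{8n}$, so that $KR\cdot\frac{\gamma^2}{n}\le\rho$
by the assumption on $\gamma$. Adding~\eqref{eq:phi} and~\eqref{eq:psi} and applying
Lemma~\ref{lem:key},
\begin{equation}\label{eq:drift}
  \Ex{\Delta\Gamma^{t+1}\mid\F^t}
  \le-4\rho\cdot(\Gamma^t-2n)+\rho\cdot\Gamma^t
  =\rho\cdot(8n-3\Gamma^t)
  \le\rho\cdot(4n-\Gamma^t),
\end{equation}
where the last step uses $\Gamma^t\ge2n$. As $4\rho n=R\cdot c\gamma\eps$, this is the
first statement.

If $\rho\le1$, then \eqref{eq:drift} gives
$\Ex{\Gamma^{t+1}}\le(1-\rho)\cdot\Ex{\Gamma^t}+\rho\cdot4n$, and
$\Ex{\Gamma^t}\le4n$ follows by induction from $\Gamma^0=2n$. If $\rho>1$ (which is
possible, as $R$ is arbitrary), then \eqref{eq:drift} gives
\[
  0\le\Ex{\Gamma^{t+1}\mid\F^t}\le\Gamma^t+\rho\cdot(8n-3\Gamma^t)
  \le\rho\cdot(8n-2\Gamma^t),
\]
so $\Gamma^t\le4n$ even holds almost surely.
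\end{proof}

\section{Applications}\label{sec:applications}

Since the preconditions are unchanged, Theorem~\ref{thm:main} can be substituted
wherever the theorem of~\cite{LS23} is used. The resulting gap bound is now explicit.

\begin{cor}\label{cor:gap}
Under the assumptions of Theorem~\ref{thm:main}, for every round $t\ge0$,
\[
  \Pro{\max_{i\in[n]}|y_i^t|\le\frac{\log(4n^3)}{\gamma}}\ge1-n^{-2}.
\]
\end{cor}

\begin{proof}
We have $e^{\gamma|y_i^t|}\le\Gamma^t$ for all $i$, and
$\Pro{\Gamma^t>4n^3}\le n^{-2}$ by Markov's inequality.
\end{proof}

To illustrate the uniformity in $\delta$, consider the $\textsc{Quantile}(\delta)$
process with unit weights. It places each ball in the bin of rank $i$ with probability
$p_i=\frac{\delta}{n}$ if $i\le\delta n$, and $p_i=\frac{1+\delta}{n}$ otherwise. The
following bound is known up to constant factors~\cite[Section~6]{LS23}, but there
small, constant and large $\delta$ are treated separately.

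\begin{cor}
For any $\delta\in\{\frac1n,\dots,\frac{n-1}{n}\}$ and any $t\ge0$, the
$\textsc{Quantile}(\delta)$ process satisfies $\Ex{\Gamma^t}\le4n$ for
$\gamma:=\frac{\delta(1-\delta)}{24}$. Hence, with probability at least $1-n^{-2}$,
\[
  \max_{i\in[n]}|y_i^t|\le\frac{24\log(4n^3)}{\delta(1-\delta)} .
\]
\end{cor}

\begin{proof}
The vector $p$ satisfies \eqref{eq:prefix} and \eqref{eq:suffix} with equality for
$\eps:=1-\delta$. Given $\F^t$, let $Z_i$ be the change in the normalized load of the
bin of rank $i$ caused by the next ball. Then $|Z_i|\le1$, the mean of $Z_i$ is
$p_i-\frac1n$, and its second moment is at most $p_i+\frac1{n^2}\le\frac3n$. Applying
$e^v\le1+v+v^2$, valid for $|v|\le1$, to $v=\pm\gamma Z_i$ yields \eqref{eq:phi} and
\eqref{eq:psi} with $R:=1$ and $K:=3$. Now use Theorem~\ref{thm:main} and
Corollary~\ref{cor:gap}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

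The drift theorem rests on two independent facts. The bias condition controls the
spread of any sorted vector around one of its entries (Claim~\ref{clm:parts}), and the
image of a zero-sum vector under $\sinh$ cannot cluster around a value far from zero
(Claim~\ref{clm:chord}). Neither fact is specific to the exponential function:
together they bound $\sum_i(\frac1n-p_i)\,f(y_i)$ from below for every odd $f$ that is
non-negative and convex on $[0,\infty)$. It would be interesting to see what this gives
for polynomial potentials and for weights with only finitely many moments.

\end{document}
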